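\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}{Remark}[section]
\numberwithin{equation}{section}
\newcommand{\RR}{\mathbb R}
\newcommand{\CC}{\mathbb C}
\newcommand{\DD}{\mathbb D}
\newcommand{\EE}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\cC}{\mathcal C}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\re}{\operatorname{Re}}

\begin{document}

\title[Finitary Coding of Determinantal Processes]{Finitary Coding of the Sine, Ginibre and Bergman Point Processes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the sine process, the infinite Ginibre ensemble and the determinantal processes of the weighted Bergman spaces on the disc are isometry-equivariant finitary factors of a Poisson process with independent marks. Thus the exact configuration in any bounded window can be read from a bounded random part of the input. On the line and in the plane the marks are not needed. The coding explores the process while keeping the unexplored region a sampling set and the discovered points below the critical density of the underlying reproducing kernel space. We also prove that every finitary coding of the sine process has infinite mean radius.
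\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Determinantal processes are the basic solvable models of repelling random points. Each of the three classical homogeneous examples lives on a space $M$ with a distance $d$ and an invariant measure $m$, and is attached to a reproducing kernel subspace $H$ of $L^2(M,m)$. Below, $dA$ is area measure.
\begin{itemize}
\item[(a)] The \emph{sine process}: $M=\RR$, $m$ is Lebesgue measure, and $H$ is the Paley--Wiener space of functions with spectrum in $[-\pi,\pi]$.
\item[(b)] The \emph{Ginibre ensemble}: $M=\CC$, $dm=dA$, and $H$ consists of the functions $F(z)e^{-|z|^2/2}$ in $L^2$ with $F$ entire.
\item[(c)] The \emph{Bergman process} with parameter $\alpha>-1$: $M$ is the unit disc $\DD$ with the metric $|dz|/(1-|z|^2)$, $dm=(1-|z|^2)^{-2}dA$, and $H$ consists of the functions $F(z)(1-|z|^2)^{1+\alpha/2}$ in $L^2$ with $F$ holomorphic. For $\alpha=0$ the process is the zero set of a power series with independent standard complex Gaussian coefficients \cite{PV}.
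\end{itemize}
Throughout, $(M,H)$ is one of these, $K$ is the reproducing kernel of $H$, and $X$ is the point process with correlation functions $\det(K(x_i,x_j))$. Its intensity $\rho=K(x,x)$ equals $1$, $1/\pi$ and $(\alpha+1)/\pi$ respectively. Each isometry $g$ of $M$ induces a linear or conjugate-linear isometry $f\mapsto\tilde f$ of $H$ onto itself with $|\tilde f|=|f\circ g|$, so the law of $X$ is invariant.

\bigskip

Our question is whether $X$ can be produced from independent noise by a rule that is exact, local and the same at every place. Write $B(x,r)$ for the closed ball and fix an origin $o$. The \emph{marked Poisson process} $\omega$ is the Poisson process of intensity $m$ on $M$ whose points carry independent uniform labels in $[0,1]$. A measurable map $\Phi$, defined on an invariant set $\mathcal G$ of full measure and commuting with all isometries, is \emph{finitary} if the following holds. For each $\omega\in\mathcal G$ and each bounded $W\subset M$ there is $r<\infty$ such that
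\begin{equation}\label{fin}
\Phi(\omega')\cap W=\Phi(\omega)\cap W\quad\text{for all }\omega'\in\mathcal G\text{ that agree with }\omega\text{ on }B(o,r).
\end{equation}
The process $\Phi(\omega)$ is then a \emph{finitary factor} of $\omega$; compare \cite{HLS,SW}. This is much more than being a measurable factor. For instance, the plus phase of the low temperature Ising model is a factor of independent variables but not a finitary one \cite{BS}.

\bigskip

Lyons and Steif \cite{LS} proved that stationary determinantal processes on $\mathbb Z^d$ are Bernoulli, and observed that a finitary isomorphism exists on $\mathbb Z$ when the symbol is a trigonometric polynomial. Osada \cite{Os} proved that determinantal processes on $\RR^d$ with translation-invariant kernels, the sine process among them, are isomorphic to Poisson processes. These general isomorphisms come from Ornstein theory and give no locality of the kind \eqref{fin}. The algorithm of \cite{HKPV} samples a prescribed bounded window exactly, but does not produce one configuration consistently across windows. Standard constructions of finitary codings and of perfect samplers use finite dependence \cite{Sp}, attractiveness \cite{BS,HS}, or a bounded Papangelou intensity \cite{KM}. They do not apply here. Indeed, for the sine and Ginibre processes the configuration outside a bounded set determines the number of points inside \cite{Gh,GP}. To our knowledge it has been open, for each of (a)--(c), whether a finitary coding exists.

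\bigskip

In this paper, we show that \emph{all the processes {\rm(a)--(c)} are finitary factors of the marked Poisson process} (Theorem \ref{main}), and that in cases (a) and (b) an unmarked Poisson process suffices (Corollary \ref{unmarked}).

\bigskip

The coding explores $X$ gradually. At each moment there is an unexplored region $U$ and a set $\zeta$ of points already found, and the conditional intensity of the remaining points solves an extremal problem in $H$. In Section \ref{sec2} we show that this intensity is bounded and depends continuously on distant data, provided that $U$ is thick and $\zeta$ has density uniformly below $\rho$ (Theorem \ref{local}). The threshold $\rho$ is essential, since the exploration must eventually find all of $X$.

\bigskip

Section \ref{sec3} treats one round of exploration, carried out in infinitely many places at once. Poisson candidates are accepted or rejected according to the conditional intensity, as in the Poisson embedding of \cite{BM}. Each decision depends on infinitely many others, and we bracket the decisions by an antimonotone iteration in the spirit of \cite{HN,KM}. The brackets close because one linear constraint removes at most one dimension from a Hilbert space (Theorem \ref{round}). No rate of decay of the kernel enters, which is what allows us to include the sine process.

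\bigskip

In Section \ref{sec4} the rounds are assembled so that every bounded window is completely explored after finitely many of them. In Section \ref{sec5} we show that no finitary coding of the sine process has finite mean radius (Theorem \ref{radius}). The two facts about $H$ on which the paper rests are proved in the appendix, by methods from the theory of sampling and interpolation \cite{BO,Lu,OS,Se}.

\section{Conditional intensities of a partially explored process}\label{sec2}

In this section, we describe the law of $X$ after part of it has been revealed, and one elementary step that reveals more.

Put $V(r)=m(B(o,r))$. A set is \emph{$r$-separated} if its mutual distances exceed $r$, and \emph{$r$-dense} if the balls of radius $r$ about its points cover $M$. A Borel set $U$ is \emph{$R$-thick} if $\{y:B(y,1)\subset U\}$ is $R$-dense. For sets or marked configurations, $E_i\to E$ means that on each bounded subset of $M$, $E_i$ coincides with $E$ for all large $i$.

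A \emph{spreading kernel} is a function $\kappa(x,y)\ge0$ that is a compactly supported Lipschitz function of $d(x,y)$ and satisfies $\int\kappa(x,y)\,dm(y)=1$. Such kernels form a commutative semigroup under composition, written $*$. A set $\zeta\subset M$ is \emph{$(\kappa,\beta)$-sparse} if
\[
(\kappa*\zeta)(x):=\sum_{a\in\zeta}\kappa(x,a)\le\beta\qquad\text{for all }x\in M.
\]
Integrating this inequality bounds the number of points of $\zeta$ in a unit ball in terms of $\kappa$ and $\beta$. No separation is assumed. For $\beta<\rho$, let $\cC(R,\kappa,\beta)$ be the class of \emph{states} $(U,\zeta)$ in which $U$ is $R$-thick and $\zeta$ is $(\kappa,\beta)$-sparse.

Let $H_\zeta$ be the space of functions in $H$ that vanish on $\zeta$. By Theorem \ref{sampling}, $\|f\|^2\le C(R)\int_U|f|^2dm$ on $H$ when $U$ is $R$-thick. Hence $H_\zeta$ with the norm of $L^2(U)$ is a reproducing kernel Hilbert space, and the diagonal of its kernel is
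\begin{equation}\label{lambda}
\lambda(x;U,\zeta)=\sup\Big\{|f(x)|^2:\ f\in H_\zeta,\ \int_U|f|^2dm\le1\Big\}.
\end{equation}
Let $X_{U,\zeta}$ be the determinantal process on $U$ with this kernel, and let $\mu_{U,\zeta}$ be the law of $\zeta\cup X_{U,\zeta}$. Thus $\mu_{M,\emptyset}$ is the law of $X$.

\begin{thm}\label{local}
Let $\beta<\rho$ and $\Lambda=\rho\,C(R)$. On $\cC(R,\kappa,\beta)$ the function $\lambda$ is at most $\Lambda$ and decreases as $\zeta$ increases. If $(U_i,\zeta_i)$ and $(U,\zeta)$ belong to this class, $U_i\to U$ and $\zeta_i\to\zeta$, then
\[
\lambda(x;U_i,\zeta_i)\to\lambda(x;U,\zeta)\qquad\text{for all }x\in M.
\]
\end{thm}

The next theorem says that scanning a bounded set up to the first Poisson candidate preserves the law on average.

\begin{thm}\label{step}
Let $(U,\zeta)$ be a state, $S\subset U$ a bounded Borel set with $U\setminus S$ $R$-thick, and $\Lambda=\rho\,C(R)$. Let $\tau:S\to[0,1]$ be measurable with null level sets, and put $S_t=\{\tau\le t\}$. Let $\Pi$ be a Poisson process of intensity $dm\,du$ on $S\times[0,\Lambda]$. If $\Pi$ is empty, set $(U',\zeta')=(U\setminus S,\zeta)$. Otherwise let $(z,u)$ be the point of $\Pi$ with least $\tau(z)$, and set
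\[
U'=U\setminus S_{\tau(z)},\qquad
\zeta'=\begin{cases}\zeta\cup\{z\}&\text{if }u<\lambda(z;U',\zeta),\\ \zeta&\text{otherwise.}\end{cases}
\]
Then $\EE\,\mu_{U',\zeta'}=\mu_{U,\zeta}$.
\end{thm}

\begin{proof}[Proof of Theorem \ref{local}]
The bound follows from $|f(x)|^2\le\rho\|f\|^2$, and the monotonicity is clear from \eqref{lambda}.

Let $f_i\in H_{\zeta_i}$ satisfy $\int_{U_i}|f_i|^2dm\le1$. The $f_i$ are bounded in $H$, so every subsequence has a further subsequence that converges weakly, and hence pointwise. The limit $f$ lies in $H_\zeta$, and $\int_U|f|^2dm\le1$ by Fatou's lemma. Thus $\limsup\lambda(x;U_i,\zeta_i)\le\lambda(x;U,\zeta)$.

Conversely, let $f\in H_\zeta$. Theorem \ref{zeros} gives $f_i\in H_{\zeta_i}$ converging to $f$ in norm. Then $f_i(x)\to f(x)$ and $\int_{U_i}|f_i|^2dm\to\int_U|f|^2dm$. This gives the matching bound for the lower limit.
\end{proof}

To prove Theorem \ref{step}, we use two standard facts on the determinantal process of a locally trace class orthogonal projection $P$ with range $L$.
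\begin{itemize}
\item[(D1)] If $E$ is bounded and $\|1_EP\|<1$, then $E$ is empty with probability $\det(I-P1_EP)>0$. Given this event, the process is determinantal, attached to the restriction of $L$ to the complement of $E$ \cite{Bu,BQS}.
\item[(D2)] The reduced Palm measure at $x$ is determinantal, attached to the space $\{f\in L:f(x)=0\}$ \cite{ST}.
\end{itemize}

\begin{proof}[Proof of Theorem \ref{step}]
Work in $H_\zeta$ with the inner product of $L^2(U)$, and let $k_x$ be its kernel at $x$. Define $T_t$ by $\langle T_tf,g\rangle=\int_{S_t}f\bar g\,dm$. This operator is of trace class, and $\|T_t\|<1$ because $U\setminus S$ is thick. Moreover
\[
q(t):=\PP(X_{U,\zeta}\cap S_t=\emptyset)=\det(I-T_t),\qquad
\lambda(x;U\setminus S_t,\zeta)=\langle(I-T_t)^{-1}k_x,k_x\rangle .
\]
Put $\ell(x)=\lambda(x;U\setminus S_{\tau(x)},\zeta)\le\Lambda$. When $k_x\ne0$, Cramer's rule shows that the compression of $I-T_t$ to $k_x^\perp$ has determinant $q(t)\lambda(x;U\setminus S_t,\zeta)/\|k_x\|^2$. By (D1) and (D2), the first point of $X_{U,\zeta}\cap S$ in the order given by $\tau$ therefore has density $q(\tau(x))\ell(x)$. Given that this point is $x$, the set $\zeta\cup X_{U,\zeta}$ has law $\mu_{U\setminus S_{\tau(x)},\,\zeta\cup\{x\}}$. In particular
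\[
1-q(t)=\int_{S_t}q(\tau(x))\ell(x)\,dm(x),\quad\text{so that}\quad q(t)=\exp\Big(-\int_{S_t}\ell\,dm\Big).
\]

Superimpose an independent Poisson process of intensity $(\Lambda-\ell)\,dm$ on $S$. The union misses $S_t$ with probability $e^{-\Lambda m(S_t)}$. Its first point is at $x$ and belongs to $X_{U,\zeta}$ with density $e^{-\Lambda m(S_{\tau(x)})}\ell(x)$. It is at $x$ and belongs to the added process with density $e^{-\Lambda m(S_{\tau(x)})}(\Lambda-\ell(x))$. These are exactly the probabilities of the outcomes $(U',\zeta')$ in the theorem. For each outcome, the conditional law of $\zeta\cup X_{U,\zeta}$ is $\mu_{U',\zeta'}$, by the preceding paragraph or by (D1). Averaging completes the proof.
\end{proof}

\section{Iterative acceptance algorithm}\label{sec3}

In this section, we scan infinitely many balls simultaneously and show that the outcome is well defined and locally determined.

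Fix $\cC=\cC(R,\kappa,\beta)$ with $\beta<\rho$, and let $\Lambda=\rho\,C(R)$. A \emph{plan} $(U,\zeta,Y,S)$ consists of a state in $\cC$, a $2$-separated set $Y$ and a Borel set $S\subset U\cap\bigcup_{y\in Y}B(y,1)$ such that
\begin{itemize}
\item[(P1)] $U\setminus S$ is $R$-thick;
\item[(P2)] $\zeta$ remains $(\kappa,\beta)$-sparse when at most one point is added in each ball $B(y,1)$, $y\in Y$.
\end{itemize}
Let $\Pi$ be a Poisson process of intensity $dm\,du$ on $M\times[0,\Lambda]$, and put $S_y=S\cap B(y,1)$. If $\Pi$ has points over $S_y$, let $(z_y,u_y)$ be the one closest to $y$, call $z_y$ a \emph{candidate}, and put $t_y=d(y,z_y)$. Otherwise put $t_y=1$. We only consider configurations without ties between distances, which is almost surely the case. The region unexplored at time $t\in[0,1]$ is
\[
U(t)=U\setminus\bigcup_{y\in Y}\big(S_y\cap B(y,\min(t,t_y))\big).
\]
Let $Z$ be the set of candidates. For $\xi\subset Z$, write $\xi_{<t}=\{z_y\in\xi:t_y<t\}$ and
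\begin{equation}\label{Psi}
\Psi(\xi)=\big\{z_y\in Z:\ u_y<\lambda\big(z_y;U(t_y),\zeta\cup\xi_{<t_y}\big)\big\}.
\end{equation}
All the states in \eqref{Psi} belong to $\cC$, by (P1) and (P2). An \emph{outcome} of the plan is a state $(U(1),\zeta\cup\xi)$ with $\Psi(\xi)=\xi$.

\begin{thm}\label{round}
{\rm(i)} If the plan is deterministic and $Y$ is finite, then there is a unique outcome $(U',\zeta')$, and $\EE\,\mu_{U',\zeta'}=\mu_{U,\zeta}$.

{\rm(ii)} If the plan is random, independent of $\Pi$, and has an isometry-invariant law, then almost surely there is a unique outcome, and it is stable in the following sense. If plans for the class $\cC$ converge componentwise to $(U,\zeta,Y,S)$ and $\Pi^{(i)}\to\Pi$, then any choice of outcomes for them converges to the outcome for $(U,\zeta,Y,S)$ and $\Pi$.
\end{thm}

\begin{rem}
In (ii) there is in general no first candidate, so \eqref{Psi} cannot be solved by recursion. The approximating plans in (ii) need not be invariant. We shall use this freedom to compare with finite plans.
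\end{rem}

The map $\Psi$ reverses inclusion. Define
\[
\xi_0^-=\emptyset,\qquad \xi_0^+=Z,\qquad \xi_{k+1}^\pm=\Psi(\xi_k^\mp).
\]
By induction the sets $\xi_k^-$ increase, the sets $\xi_k^+$ decrease, $\xi_k^-\subset\xi_k^+$, and every fixed point of $\Psi$ lies between $\xi_k^-$ and $\xi_k^+$. Denote the limits by $\xi^\pm=\xi_\infty^\pm$, and put
\[
\lambda_t^\pm(x)=\lambda\big(x;U(t),\zeta\cup\xi^\mp_{<t}\big),\qquad \delta_t=\lambda_t^+-\lambda_t^-\ge0 .
\]
Let $Q=B(o,1)$, and let
\[
n(t)=\EE\,\#\{y\in Y\cap Q:\ t_y<t,\ z_y\in\xi^+\setminus\xi^-\}.
\]
The following dimension count is the key to (ii).

\begin{lem}\label{dimension}
Under the assumptions of Theorem \ref{round}(ii), there is a constant $C$ such that for all $t\in[0,1]$,
\[
\EE\sum_{y\in Y\cap Q}\ \sup_{B(y,1)}\delta_t\le C\,n(t).
\]
\end{lem}

\begin{proof}
Let $E=(\xi^+\setminus\xi^-)_{<t}$. Let $\mathcal H$ be the space $H_{\zeta\cup\xi^-_{<t}}$ with the norm of $L^2(U(t))$, and let $\mathcal H'$ be its subspace of functions vanishing on $E$. Then $\delta_t$ is the diagonal of the reproducing kernel of $\mathcal H\ominus\mathcal H'$.

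By Theorem \ref{sampling}, the restriction map $\mathcal H\to\ell^2(E)$ is bounded. Its kernel is $\mathcal H'$, so the partial isometry $J$ in its polar decomposition has initial space $\mathcal H\ominus\mathcal H'$. For $z\in E$ let $e_z=J^*1_{\{z\}}$. If $k_x$ is the kernel of $\mathcal H$ at $x$, then
\[
\|e_z\|_{\mathcal H}\le1,\qquad\sum_{z\in E}|e_z(x)|^2=\|Jk_x\|^2=\delta_t(x).
\]
The functions $|e_z|$ depend equivariantly on the data.

Let every $y'\in Y$ with $z_{y'}\in E$ send the mass $\sup_{B(y,1)}|e_{z_{y'}}|^2$ to every $y\in Y$. By Theorem \ref{sampling}, $y'$ sends at most $C_0C(R)$ in total, while $y$ receives at least $\sup_{B(y,1)}\delta_t$. The isometry group of $M$ is unimodular, so the mass transport principle \cite{BeS} applies: the expected mass sent from $Q$ equals the expected mass received in $Q$. The lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{round}]
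(i) The fixed point is found by deciding the finitely many candidates in increasing order of $t_y$. This is a succession of at most $\#Y+1$ steps of the kind in Theorem \ref{step}. In each step the scanned set is the unexplored part of those $S_y$ in which no candidate has yet appeared, and $\tau=d(\cdot,y)$ on $S_y$. By the strong Markov property, $\Pi$ is conditionally Poisson over that set. So Theorem \ref{step} applies at each step.

(ii) By induction on $k$, the sets $U(t)$ and $(\xi_k^\pm)_{<t}$, $k\le\infty$, are determined by the plan and by the points of $\Pi$ over the sets $\{x\in S_y:d(x,y)<t\}$. They therefore do not change when a point $(x,u)$ with $x\in S_y$ and $d(x,y)=t$ is added to $\Pi$. We use this together with the Mecke formula \cite{LP},
\[
\EE\sum_{p\in\Pi}G(p,\Pi)=\int\EE\,G(p,\Pi\cup\{p\})\,dp .
\]
The first consequence is that almost surely
\begin{equation}\label{noties}
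u_y\ne\lambda\big(z_y;U(t_y),\zeta\cup(\xi_k^\pm)_{<t_y}\big)\quad\text{for all candidates and all }k\le\infty .
\end{equation}
Since $\xi_k^\pm\to\xi^\pm$, Theorem \ref{local} and \eqref{noties} give $\xi^\pm=\Psi(\xi^\mp)$. Hence $z_y\in\xi^+\setminus\xi^-$ exactly when $\lambda^-_{t_y}(z_y)\le u_y<\lambda^+_{t_y}(z_y)$. The Mecke formula, polar coordinates about $y$ and Lemma \ref{dimension} now yield
\begin{align*}
n(s)&\le\EE\sum_{y\in Y\cap Q}\int_{S_y\cap B(y,s)}\delta_{d(x,y)}(x)\,dm(x)\\
&\le C_1\int_0^s\EE\sum_{y\in Y\cap Q}\sup_{B(y,1)}\delta_t\,dt\ \le\ C_2\int_0^sn(t)\,dt .
\end{align*}
As $n$ is bounded, Gronwall's inequality gives $n\equiv0$. By invariance, $\xi^+=\xi^-$ almost surely, and this set $\xi$ is the unique fixed point.

For stability, consider approximating data, marked by a superscript $(i)$. The candidates converge together with their values $t_y$ and $u_y$, and $U^{(i)}(t)\to U(t)$ for every $t$. Induction on $k$, using Theorem \ref{local} and \eqref{noties}, gives $\xi_k^{\pm,(i)}\to\xi_k^\pm$ for each finite $k$. On a given bounded set, $\xi_k^-$ and $\xi_k^+$ coincide for some $k$. Every fixed point for the $i$-th data lies between $\xi_k^{-,(i)}$ and $\xi_k^{+,(i)}$, so it agrees with $\xi$ on that set for all large $i$.
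\end{proof}

\section{Finitary coding}\label{sec4}

In this section, we iterate the algorithm of Section \ref{sec3} in larger and larger classes of states and obtain the main result.

\begin{thm}\label{main}
Let $X$ be the sine process, the Ginibre ensemble, or the Bergman process with parameter $\alpha>-1$. There is a finitary map $\Phi$, equivariant under all isometries of $M$, such that $\Phi(\omega)$ has the law of $X$ when $\omega$ is the marked Poisson process on $M$.
\end{thm}

\begin{cor}\label{unmarked}
The sine process and the Ginibre ensemble are isometry-equivariant finitary factors of an unmarked homogeneous Poisson process.
\end{cor}

\begin{rem}
The proof gives no explicit upper bound for the tail of the coding radius, and we do not claim that $\Phi$ is invertible. A lower bound in case (a) is given in Section \ref{sec5}.
\end{rem}

We need two lemmas. The first supplies the randomness and a sequence of thick sets that will be held in reserve. Put $R_n=1+n(n+1)/2$.

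\begin{lem}\label{skeleton}
The following can be constructed jointly, each as an equivariant finitary function of $\omega$:
\begin{itemize}
\item[(i)] a $1$-separated and $1$-dense set $D$, whose points carry independent sequences of independent uniform labels;
\item[(ii)] $R_n$-thick sets $\Omega_1\supset\Omega_2\supset\cdots$, independent of these labels given $D$, such that $\PP(\Omega_n\cap W\ne\emptyset)\to0$ for each bounded $W$;
\item[(iii)] independent Poisson processes $\Pi_1,\Pi_2,\dots$ of intensity $dm\,du$ on $M\times[0,\infty)$, independent of {\rm(i)} and {\rm(ii)}.
\end{itemize}
\end{lem}

\begin{proof}
The two nearest neighbours of a point $x$ of $\omega$ single out, equivariantly, an isometry taking $o$ to $x$. Use the label of $x$ to generate a sequence of independent labelled Poisson processes on $M\times[0,\infty)$. Move them by this isometry and keep their parts over the Voronoi cell of $x$. Taking the union over $x$ gives independent labelled Poisson processes $\Pi_0,\Pi_1,\dots$, which are finitary functions of $\omega$. This proves (iii).

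Regard the second coordinate in $\Pi_0$ as time, and accept a point if no earlier accepted point lies within distance $1$ of it. Consider chains of $k$ points with decreasing times and steps of length at most $1$, starting in a given bounded set before time $t$. Their expected number is at most $C(tV(1))^k/k!$, so each decision depends on finitely many points. The set $D$ of accepted points is $1$-separated. It is $1$-dense, because every open set receives points. A bounded set $W$ is therefore covered, at a finite time, by the unit balls about accepted points, and after that time no point of $W$ is accepted. So $D$ is finitary. Splitting the labels gives (i), and a further independent sequence of labels for use in (ii).

Let $D_0=D$, and let $D_n$ be the maximal $n$-separated subset of $D_{n-1}$ chosen greedily in the order of the $n$-th of these further labels. It is finitary by the same chain count, it is $R_n$-dense, and its intensity is at most $1/V(n/2)$. Take $\Omega_n=\bigcup_{y\in D_n}B(y,1)$.
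\end{proof}

Next we choose the classes of states. Let $\chi_s$ be the spreading kernel proportional to $\min\{1,(s+1-d(x,y))_+\}$. Set $\kappa_0=\chi_1$ and
\[
\kappa_n=\kappa_{n-1}*\chi_{R_n+1}*\chi_{s_n},\qquad c_n=\frac{V(1)}{V(R_n+2)},\qquad\beta_n=\rho\Big(1-\frac{c_n}2\Big),
\]
with $s_n$ still to be chosen. The classes $\cC_n=\cC(R_n,\kappa_n,\beta_n)$ increase with $n$. Let $a_n$ be the radius of the support of $\kappa_n$, and $h_n\le1/V(s_n)$ its maximum. We call $y$ \emph{$n$-crowded} for $\zeta$ if $\kappa_n*\zeta>\beta_n-h_n$ somewhere on $B(y,a_n+1)$.

\begin{lem}\label{crowd}
The numbers $s_n$ can be chosen so that, for every $R_n$-thick set $\Omega$ and every $y\in M$,
\[
\PP(y\text{ is $n$-crowded for }X\setminus\Omega)\le1/n .
\]
\end{lem}

\begin{proof}
Write $c=c_n$, $s=s_n$ and $\kappa'=\kappa_{n-1}*\chi_{R_n+1}$. Thickness gives $\chi_{R_n+1}*1_\Omega\ge c$, and hence $\kappa_n*1_\Omega\ge c$. Choose $\eta>0$, independently of $s$, so that the kernel
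\[
w(x,a)=\sup_{d(x,x')\le\eta}|\kappa'(x',a)-\kappa'(x,a)|
\]
satisfies $\int w(x,a)\,dm(a)\le c/8$. Put $\bar\kappa=(\kappa'+w)*\chi_s$ and $b=2/V(s)$. Then $\kappa_n(x',\cdot)\le\bar\kappa(x,\cdot)\le b$ whenever $d(x,x')\le\eta$, and
\[
\int_{M\setminus\Omega}\bar\kappa(x,a)\,dm(a)\le1-7c/8 .
\]

By Hadamard's inequality the $k$-point correlation function of $X$ is at most $\rho^k$. Therefore $\EE\exp\sum_{a\in X}g(a)\le\exp\big(\rho\int(e^g-1)\,dm\big)$ for $g\ge0$. Fix $\theta>0$ with $(1-7c/8)(e^\theta-1)/\theta\le1-3c/4$, and take $g=\theta b^{-1}\bar\kappa(x,\cdot)1_{M\setminus\Omega}$. Markov's inequality gives
\[
\PP\Big(\sum_{a\in X\setminus\Omega}\bar\kappa(x,a)>\rho(1-5c/8)\Big)\le\exp\big(-\theta\rho c\,V(s)/16\big).
\]
For large $s$ we have $\beta_n-h_n\ge\rho(1-5c/8)$. Moreover $B(y,a_n+1)$ is covered by at most $CV(s)$ balls of radius $\eta$, with $C$ independent of $s$. A union bound over their centres finishes the proof.
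\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
\emph{The algorithm.} Start from $(U_0,\zeta_0)=(M,\emptyset)$. The rounds $j=1,2,\dots$ are grouped into stages, and stage $n$ consists of $N_n$ rounds performed in the class $\cC_n$, with $\Lambda_n=\rho\,C(R_n)$. Suppose that round $j$ belongs to stage $n$. Let $Y_j^0$ be the set of $y\in D$ whose $j$-th label is smaller than that of every other point of $D$ within distance $2a_n+2$. Set
\begin{align*}
Y_j&=\{y\in Y_j^0:\ y\text{ is not $n$-crowded for }\zeta_{j-1}\},\\
S_j&=(U_{j-1}\setminus\Omega_n)\cap\bigcup_{y\in Y_j}B(y,1).
\end{align*}
Then $(U_{j-1},\zeta_{j-1},Y_j,S_j)$ is a plan. Indeed, (P1) holds because $U_{j-1}\setminus S_j\supset\Omega_n$, by induction. For (P2), the balls $B(y,a_n+1)$, $y\in Y_j$, are disjoint, and a point added in $B(y,1)$ raises $\kappa_n*\zeta_{j-1}$ by at most $h_n$, and only on $B(y,a_n+1)$. Let $(U_j,\zeta_j)$ be the outcome of this plan for the restriction of $\Pi_j$ to $M\times[0,\Lambda_n]$. By induction and Theorem \ref{round}(ii), it is almost surely well defined and is an equivariant function of $\omega$. Put
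\[
\Phi(\omega)=\bigcup_j\zeta_j .
\]

Call round $j$ \emph{lucky} for $y\in D$ if $y\in Y_j^0$ and $\Pi_j$ has no point in $B(y,1)\times[0,\Lambda_n]$. Given $D$, the rounds of stage $n$ are lucky for $y$ independently, with probability bounded below in terms of $n$. Choose $N_n$ so that with conditional probability at least $1-1/n$ one of them is lucky for $y$.

\emph{Stability.} The plan of round $j$ is a local function of $(U_{j-1},\zeta_{j-1})$, $Y_j^0$ and $\Omega_n$. Hence Theorem \ref{round}(ii) and induction show that almost surely the following holds for every $j$.
\begin{itemize}
\item[(S)] If the inputs $Y_k^0$, $\Pi_k$, $\Omega_n$ of the first $j$ rounds are replaced by inputs of the same kind that converge to them, then the resulting states after round $j$ converge to $(U_j,\zeta_j)$.
\end{itemize}

\emph{Comparison with finite plans.} Run the same algorithm with $Y_j^0\cap B(o,L)$ in place of $Y_j^0$, and call the states $(U_j^L,\zeta_j^L)$. By (S) they converge almost surely to $(U_j,\zeta_j)$ as $L\to\infty$. Let $\mathcal F$ be the $\sigma$-field generated by the objects in Lemma \ref{skeleton}(i) and (ii). Theorem \ref{round}(i) gives
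\begin{equation}\label{mart}
\EE\big[\mu_{U_j^L,\zeta_j^L}\ \big|\ \mathcal F\big]=\mu_{M,\emptyset}.
\end{equation}
So we can couple $(U_j^L,\zeta_j^L)$ with a copy of $X$ that is independent of $\mathcal F$ and satisfies $\zeta_j^L\subset X\subset\zeta_j^L\cup U_j^L$.

\emph{Exhaustion.} Fix a ball $W$, and let $j$ be the last round of stage $n$. The set $D_W$ of points of $D$ within distance $1$ of $W$ has at most $C_W$ elements, and the unit balls about them cover $W$. Take $L$ so large that $D_W\subset B(o,L)$. Suppose that
\begin{itemize}
\item $\Omega_n\cap W=\emptyset$;
\item no $y\in D_W$ is $n$-crowded for $\zeta_j^L$;
\item each $y\in D_W$ has a lucky round in stage $n$.
\end{itemize}
The sets $\zeta_k^L$ increase with $k$, so no $y\in D_W$ was crowded in its lucky round. That round removed all of $B(y,1)\setminus\Omega_n$ from the unexplored region. Hence $U_j^L\cap W=\emptyset$. In the coupling above we have $\zeta_j^L\subset X\setminus\Omega_n$, so Lemma \ref{crowd} bounds the probability that the second condition fails. We obtain
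\begin{equation}\label{exhaust}
\PP(U_j^L\cap W\ne\emptyset)\le\varepsilon_n:=\PP(\Omega_n\cap W\ne\emptyset)+2C_W/n .
\end{equation}
The same coupling shows that the laws of $\zeta_j^L\cap W$ and $X\cap W$ are within $\varepsilon_n$ in total variation. Letting $L\to\infty$, both bounds pass to $(U_j,\zeta_j)$.

\emph{Conclusion.} The sets $U_j$ decrease and $\varepsilon_n\to0$. So almost surely, for every ball $W$, some $U_j$ misses $W$. New points are only found in the unexplored region, and therefore $\Phi(\omega)\cap W=\zeta_j\cap W$ for that $j$. It follows that $\Phi(\omega)\cap W$ has the law of $X\cap W$.

Let $\mathcal G$ be the invariant set of full measure on which all the almost sure statements above hold. Suppose that $\omega_i,\omega\in\mathcal G$ and $\omega_i\to\omega$. By Lemma \ref{skeleton} the inputs of each round converge. By (S), for large $i$ the $j$-th state of $\omega_i$ agrees with $(U_j,\zeta_j)$ on $W$. In particular its unexplored region misses $W$, so $\Phi(\omega_i)\cap W=\Phi(\omega)\cap W$. This is \eqref{fin}.
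\end{proof}

\begin{proof}[Proof of Corollary \ref{unmarked}]
By \cite[Proposition 4]{SW}, a pair of independent Poisson processes on $\RR^d$ is an isometry-equivariant finitary factor of a single one. Iterating gives independent Poisson processes $P_0,P_1,\dots$ of unit intensity, each a finitary factor. For $x\in P_0$, let $r_x$ be one third of the distance from $x$ to its nearest neighbour in $P_0$. Take the first $j\ge1$ for which $P_j$ has exactly one point $x'$ in $B(x,r_x)$, and give $x$ the label $V(d(x,x'))/V(r_x)$. These balls are disjoint, so the labels are independent and uniform given $P_0$. Thus the marked process is a finitary factor of the unmarked one, and Theorem \ref{main} applies.
\end{proof}

\section{A lower bound for the coding radius}\label{sec5}

In this section, we show that every coding of the sine process must sometimes look far. A \emph{coding radius} for a finitary map $\Phi$ is a measurable function $\mathcal R$ such that \eqref{fin} holds with $W=B(o,1)$ and $r=\mathcal R(\omega)$.

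\begin{thm}\label{radius}
If the sine process is a translation-equivariant finitary factor of a marked or unmarked Poisson process, with coding radius $\mathcal R$, then $\EE\,\mathcal R=\infty$.
\end{thm}

We use two known facts. For each bounded interval $I$, the number $\#(X\cap I)$ is almost surely a measurable function of $X\setminus I$ \cite{Gh}. The variable $(\#(X\cap[0,L])-L)/\sqrt{\log L}$ converges in law to a nondegenerate Gaussian \cite{CL}.

\begin{proof}
Suppose that $\EE\,\mathcal R<\infty$, and choose an integer $b\ge1$ with $\sum_{k\ge b}\PP(\mathcal R\ge k)\le1/16$. Let $L>2b$ be an integer, and let $\omega,\omega'$ be independent inputs. Let $\omega''$ equal $\omega'$ on $[0,L]$ and $\omega$ elsewhere. The outputs $X,X',X''$ are all sine processes. Put $I=[-b,L+b]$ and $J=[b,L-b]$.

Apply the definition of the coding radius at the integer points. With probability at least $3/4$, we have $X''=X$ outside $I$ and $X''=X'$ on $J$. On this event the first fact gives $\#(X''\cap I)=\#(X\cap I)$ almost surely, and so
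\[
\#(X\cap J)-\#(X'\cap J)=\#(X''\cap(I\setminus J))-\#(X\cap(I\setminus J)).
\]
The right side has mean absolute value at most $8b$. Hence the left side is at most $32b$ in absolute value with probability at least $1/2$, for every $L$. Since $X$ and $X'$ are independent, this contradicts the second fact.
\end{proof}

\appendix
\section{Sampling and zero sets in the three reproducing kernel spaces}

In this appendix, we prove the two properties of $H$ used above. In cases (b) and (c), let $N_r(f,y)=\int_{B(y,r)}|f|^2dm$. In case (a), extend $f$ to an entire function and let $N_r(f,y)$ be the area integral of $|f|^2$ over the complex disc with centre $y$ and radius $r$. For every $1$-separated set $D\subset M$,
\begin{equation}\label{overlap}
\sum_{y\in D}N_r(f,y)\le C_r\|f\|^2 .
\end{equation}
This follows from bounded overlap and, in case (a), from the inequality $\int_\RR|f(x+it)|^2dx\le e^{2\pi|t|}\|f\|^2$.

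\subsection{Sampling on thick sets}
The following is classical; see \cite{Lu,LoS}. We include a short proof that covers the three cases.

\begin{thm}\label{sampling}
There are constants $C_0$ and $C(R)$ such that, for all $f\in H$, all $1$-separated sets $D$ and all $R$-thick sets $U$,
\[
\sum_{y\in D}\sup_{B(y,1)}|f|^2\le C_0\|f\|^2,\qquad\|f\|^2\le C(R)\int_U|f|^2dm .
\]
\end{thm}

\begin{proof}
The submean inequality and invariance give $\sup_{B(y,1)}|f|^2\le CN_2(f,y)$. So the first estimate follows from \eqref{overlap}. Next, for each $\varepsilon>0$ there is $C_\varepsilon$ such that
\[
\int_{B(y,R+1)}|f|^2dm\le C_\varepsilon\int_{B(y,1)}|f|^2dm+\varepsilon N_{R+2}(f,y).
\]
Indeed, we may take $y=o$. If the inequality failed for every constant, Montel's theorem would produce a nonzero holomorphic function vanishing on $B(o,1)$. Sum over a maximal $1$-separated subset of $\{y:B(y,1)\subset U\}$, which is $(R+1)$-dense. By \eqref{overlap}, the last term can be absorbed when $\varepsilon$ is small.
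\end{proof}

\subsection{Perturbation of distant zeros}

\begin{thm}\label{zeros}
Let $\beta<\rho$, and let $\zeta_i$ and $\zeta$ be $(\kappa,\beta)$-sparse sets with $\zeta_i\to\zeta$. Then every $f\in H_\zeta$ is a limit in norm of functions $f_i\in H_{\zeta_i}$.
\end{thm}

We use the singular weights of Berndtsson and Ortega-Cerd\`a \cite{BO}; see \cite{OS} for the Paley--Wiener space and \cite{Lu2} for interpolation without separation. Two estimates for the equation $\bar\partial u=h$ are needed. In both, $C$ depends only on $c>0$.
\begin{itemize}
\item[(E1)] (H\"ormander \cite{Ho}) If $\psi$ is subharmonic on $\CC$ and $\Delta\psi\ge c$ on a neighbourhood of the support of $h$, there is a solution with
\[
\int|u|^2e^{-\psi}dA\le C\int|h|^2e^{-\psi}dA .
\]
\item[(E2)] (Ohsawa \cite{Oh}; see also \cite{BO}) If $\psi$ is subharmonic on $\DD$ and $\Delta\psi\ge c(1-|z|^2)^{-2}$, there is a solution with
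\[
\int\frac{|u|^2e^{-\psi}}{1-|z|^2}\,dA\le C\int|h|^2e^{-\psi}(1-|z|^2)\,dA .
\]
\end{itemize}

\begin{proof}
\emph{Cases {\rm(b)} and {\rm(c)}.} Write $f=Fe^{-\phi/2}$, where $\phi=|z|^2$ or $\phi=-(\alpha+2)\log(1-|z|^2)$. For $a\in M$, let $v_a$ be the compactly supported function, radial about $a$, with
\[
\tfrac1{4\pi}\Delta v_a=\delta_a-\kappa(a,\cdot)\,m
\]
as measures. It satisfies $v_a\le0$ and $v_a=2\log d(\cdot,a)+O(1)$ on its support. Put $v=\sum_{a\in\zeta}v_a$, and define $v^i$ from $\zeta_i$ in the same way. We claim that
\begin{equation}\label{division}
\sup_{B(y,1)}|f|^2e^{-v}\le C\,N_3(f,y)\qquad\text{for all }y\in M.
\end{equation}
By invariance take $y=0$, and let $p(z)$ be the product of $z-a$ over $a\in\zeta\cap B(0,2)$. The number of points of $\zeta$ per unit ball is bounded. So $e^{-v}\le C|p|^{-2}$ on $B(0,1)$, and $|p|$ is bounded below on the boundary of $B(0,5/2)$. The maximum principle for the holomorphic function $F/p$ and the submean inequality give \eqref{division}.

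Choose $r=r_i\to\infty$ so that $\zeta_i=\zeta$ and $v^i=v$ on $B(o,r+2)$. Let $\chi$ be a smooth cutoff that equals $1$ on $B(o,r)$, vanishes outside $B(o,r+1)$, and has gradient bounded in the metric of $M$ uniformly in $r$. Take
\[
\psi=|z|^2+v^i\ \text{ in case (b)},\qquad \psi=-(\alpha+1)\log(1-|z|^2)+v^i\ \text{ in case (c)}.
\]
In both cases sparsity gives $\frac1{4\pi}\Delta\psi\ge(\rho-\beta)\,m$. By (E1) or (E2), and then \eqref{division}, the equation $\bar\partial u=F\bar\partial\chi$ has a solution with
\[
\int|u|^2e^{-\phi-v^i}dm\le C\int_{B(o,r+1)\setminus B(o,r)}|f|^2e^{-v}dm\le C'\int_{M\setminus B(o,r-4)}|f|^2dm .
\]
The right side tends to $0$. The function $F_i=\chi F-u$ is holomorphic. Both $|\chi F|^2e^{-v^i}$ and $|u|^2e^{-v^i}$ are locally integrable, so $F_i$ vanishes on $\zeta_i$. Since $v^i\le0$, the functions $f_i=F_ie^{-\phi/2}$ converge to $f$ in norm.

\emph{Case {\rm(a)}.} Here $\beta<1$. Let $k$ be a smooth radial probability density on $\CC$ supported in the unit disc. For $T\ge2$ put $k_T(z)=T^{-2}k(z/T)$ and $\theta_T(t)=\int_\RR k_T(x+it)\,dx$. We have
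\[
k_T(z-a)=\int_\RR k_T(z-x)\kappa(x,a)\,dx+O(T^{-3}),
\]
and only $O(T)$ points $a$ of a sparse set give nonzero terms. So, for $T$ large in terms of $\kappa$ and $\beta$, every $(\kappa,\beta)$-sparse set satisfies
\[
\sum_ak_T(z-a)\le\beta\theta_T(\im z)+\frac{1-\beta}{4T},
\]
and the sum vanishes when $|\im z|\ge T$. Fix such a $T$, and let
\[
\theta=\beta\theta_T+\frac{1-\beta}{2T}1_{[-T,T]},\qquad\phi(z)=2\pi\int|\im z-t|\,\theta(t)\,dt .
\]
Then $\int\theta=1$, the difference $\phi(z)-2\pi|\im z|$ is bounded, and $\frac1{4\pi}\Delta\phi=\theta(\im z)$. Define $v$ and $v^i$ as before, with $k_T(\cdot-a)\,dA$ in place of $\kappa(a,\cdot)\,m$. The weight $\psi=\phi+v^i$ is subharmonic, and $\frac1{4\pi}\Delta\psi\ge(1-\beta)/(4T)$ on the strip $|\im z|<T$. The estimate \eqref{division} holds, with the same proof, for complex discs with real centres. Also $v^i$ is bounded on $|\im z|\ge1/2$, uniformly in $i$.

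Choose $r=r_i\to\infty$ so that $\zeta_i=\zeta$ and $v^i=v$ on $|\re z|\le r+2$. Let
\[
\chi(z)=1-\big(1-\chi_1(\re z)\big)\chi_2(\im z),
\]
where $\chi_1$ and $\chi_2$ are smooth cutoffs with uniformly bounded derivatives, $\chi_1$ equals $1$ on $[-r,r]$ and vanishes outside $[-r-1,r+1]$, and $\chi_2$ equals $1$ on $[-1/2,1/2]$ and vanishes outside $[-1,1]$. The support of $\bar\partial\chi$ lies in $\{|\re z|\ge r,\ |\im z|\le1\}$. On it, either $|\im z|\ge1/2$ or $|\re z|\le r+1$. So (E1) and \eqref{division} give a solution of $\bar\partial u=f\bar\partial\chi$ with
\[
\int|u|^2e^{-\phi-v^i}dA\le C\int_{|\re z|\ge r-4,\ |\im z|\le3}|f|^2dA\longrightarrow0 .
\]
As before, $f_i=\chi f-u$ is entire and vanishes on $\zeta_i$. The entire function $G=f_i-f=(\chi-1)f-u$ satisfies $\int|G|^2e^{-\phi}dA\to0$. By the submean inequality, $|G(z)|\le Ce^{\pi|\im z|}$ and $\int_\RR|G|^2dx\le C\int|G|^2e^{-\phi}dA$. The Paley--Wiener theorem now shows that $f_i\in H$, and $f_i\to f$ in norm.
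\end{proof}

\end{document}
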